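\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,amscd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\makeatletter\let\c@equation\c@theorem\makeatother
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\hdim}{\operatorname{hdim}}
\newcommand{\topdim}{\operatorname{top-dim}}
\newcommand{\eub}[1]{\underline{E}#1}
\newcommand{\edub}[1]{\underline{\underline{E}}#1}

\begin{document}

\title{On Helly's theorem and the dimension of classifying spaces for $\CAT(0)$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of L\"uck's theorem that a group $G$ with a proper
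isometric action on a proper $\CAT(0)$-space of topological dimension at most $d$
has a model for $\eub{G}$ of dimension at most $d$ and, if the action is
semisimple, a model for $\edub{G}$ of dimension at most $d+1$. The proof filters
the full simplex on an orbit by circumradius and applies Helly's theorem. It
needs no homological algebra and is the same for every $d$, including the
value $d=2$ excluded by L\"uck.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

For a discrete group $G$ we write $\eub{G}$ and $\edub{G}$ for its classifying
spaces with finite and with virtually cyclic isotropy. The purpose of this note
is a simple proof of the following result, which for $d=1$ and $d\ge 3$ is due to
L\"uck~\cite[Theorem~0.1]{Lueck}. The proof is completed in Section~\ref{sec:axes}.

\begin{theorem}\label{the:main}
Let $d\ge 0$ be an integer and let $X$ be a proper (hence complete)
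$\CAT(0)$-space of topological dimension $\topdim(X)\le d$. Consider a proper
isometric action of a discrete group $G$ on $X$.
\begin{enumerate}
\item The space $\eub{G}$ has a $G$-$CW$-model of dimension at most $d$.
\item If all elements of $G$ act as semisimple isometries, for instance if the
action is cocompact, then $\edub{G}$ has a $G$-$CW$-model of dimension at most $d+1$.
\end{enumerate}
\end{theorem}

Write $\hdim^G(Y)$ for the least dimension of a $G$-$CW$-complex which is
$G$-homotopy equivalent to $Y$, with $\hdim^G(\emptyset)=-1$. Every group
satisfies $\hdim^G(\eub{G})-1\le\hdim^G(\edub{G})$ by~\cite[Corollary~5.4]{LW}.
So the comparison of these two numbers in~\cite{Lueck} extends to dimension two.

\begin{corollary}
In the situation of Theorem~\ref{the:main}~(2) assume that
$\hdim^G(\eub{G})=\topdim(X)$. Then $\hdim^G(\eub{G})$ and $\hdim^G(\edub{G})$
differ by at most one.
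\end{corollary}

L\"uck's proof of (1) estimates the topological dimension of $G\backslash X$ and
uses an equivariant covering to dominate $\eub{G}$ by a $d$-dimensional complex.
To turn the domination into a model it applies a realization theorem for chain
complexes over the fundamental category~\cite[Proposition~14.9]{LueckBook} if
$d\ge3$, and Dunwoody's theorem on groups of cohomological dimension
one~\cite{Dunwoody} if $d=1$. Assertion (2) is then obtained from ascending
chains of normalizers and the pushout and colimit theorems of~\cite{LW}.
Degrijse and Petrosyan~\cite{DP} extend the covering method to actions with
discrete orbits on separable $\CAT(0)$-spaces, a generality we do not pursue.
They bound Bredon cohomological dimensions, and the equivariant Eilenberg--Ganea
theorem then yields (1) for $d\ge3$ and (2) for $d\ge2$. Neither paper gives (1)
for $d=2$. A cohomological bound does not suffice there, since some groups of
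Bredon cohomological dimension two have no two-dimensional $\eub{G}$, see~\cite{BLN}.

None of these tools is used below. Apart from textbook facts on
$G$-$CW$-complexes and $\CAT(0)$-spaces, which we state, everything is proved.
Both assertions come from Theorem~\ref{the:orbit}, which bounds $\hdim^G$ for the
full simplex on an orbit. We apply it to an orbit of points for (1) and to
orbits of axes for (2).

Several ideas are borrowed. Sweeping a collection of convex sets by a function
and controlling the changes of the nerve by Helly's theorem is Wegner's method
in $\IR^d$, see~\cite{Wegner}. The circumradius was studied as a Morse function for
generic finite subsets of $\IR^d$ by Bauer and Edelsbrunner~\cite{BE}. Varisco and
Zaremsky~\cite{VZ} apply equivariant Morse theory to Rips complexes to get
cocompact models for $\eub{G}$. The join with a space of axes and the
discreteness of orbits of axes appear in Farley's work~\cite{Farley}, which builds
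on~\cite{CFH}; by using single orbits we avoid his additional hypothesis on the
axes. The step we believe to be new is the induction in Lemma~\ref{lem:nerve}. It
replaces the general position arguments of~\cite{Wegner} and~\cite{BE}, which are
not available in the presence of torsion.

\section{Classifying spaces and nerves}\label{sec:nerves}

A $G$-$CW$-complex $Y$ is a \emph{model for $\eub{G}$} if $Y^H$ is contractible for
all finite subgroups $H\subseteq G$ and empty for all other subgroups. Replacing
``finite'' by ``virtually cyclic'' defines the \emph{models for $\edub{G}$}.

We use two standard facts (see~\cite[Sections~II.1 and~II.2]{tomDieck} for background).
The first is the equivariant Whitehead theorem: a $G$-map of $G$-$CW$-complexes
which is a weak equivalence on all fixed point sets is a $G$-homotopy equivalence.

The second we call \emph{gluing}. Let $Y$ be the double mapping cylinder of cellular
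$G$-maps $Y_1\leftarrow Y_0\to Y_2$, or their pushout if one of them is the
inclusion of a subcomplex. Let $Z_j\to Y_j$ be $G$-homotopy equivalences of
$G$-$CW$-complexes for $j=0,1,2$. By cellular approximation and the homotopy
invariance of double mapping cylinders, $Z_1\to Y_1$ extends to a $G$-homotopy
equivalence $Z\to Y$, where $Z$ is the double mapping cylinder of cellular
$G$-maps $Z_1\leftarrow Z_0\to Z_2$. In particular
\begin{equation}\label{eq:gluing}
\hdim^G(Y)\le\max\bigl\{\hdim^G(Y_1),\,\hdim^G(Y_2),\,\hdim^G(Y_0)+1\bigr\}.
\end{equation}

A simplicial complex with a simplicial $G$-action is regarded as a
$G$-$CW$-complex by barycentric subdivision. For a set $S$ let $\Delta(S)$ be the
complex whose simplices are all finite non-empty subsets of $S$. Complexes of
this form, including the empty one, are called \emph{full}. If $S$ is a $G$-set,
then $\Delta(S)^H$ is convex. Thus it is contractible if $H$ has a finite orbit
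in $S$, and empty otherwise. In particular, for $S\ne\emptyset$, the complex
$\Delta(S)$ is $G$-contractible if $S$ is finite, and it is a model for $\eub{G}$ if
$S$ has finite isotropy groups.

A \emph{$G$-collection} in a $G$-set $W$ consists of subsets $C_s\subseteq W$, indexed
by a $G$-set $S$, such that $gC_s=C_{gs}$. For $T\subseteq S$ and $p\in W$ put
\[
C_T:=\bigcap_{s\in T}C_s,\qquad S_p:=\{s\in S\mid p\in C_s\}.
\]
For $A\subseteq W$ the \emph{nerve} $N(T,A)$ is the subcomplex of $\Delta(T)$
formed by the simplices $\sigma$ with $C_\sigma\cap A\neq\emptyset$.

\begin{lemma}[Sweeping]\label{lem:sweep}
Consider a $G$-collection $(C_s)_{s\in S}$ in $W$, a $G$-invariant subset
$A\subseteq W$, a $G$-invariant function $f\colon W\to\IR$, a finite or infinite
sequence of real numbers $t_0<t_1<\cdots$ and an integer $n\ge0$. Suppose that
the following holds for every simplex $\sigma$ of $N(S,A)$.
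\begin{itemize}
\item[(a)] On $C_\sigma\cap A$ the function $f$ attains its minimum at exactly one
point $p=p_\sigma$. The set $S_p$ is finite, and $f(p)=t_i$ for some $i\ge1$.
\item[(b)] For these $p$ and $i$, the complex
$L_p:=N\bigl(S_p,A\cap\{f\le t_{i-1}\}\bigr)$ is full or satisfies
$\hdim^{G_p}(L_p)\le n-1$.
\end{itemize}
Then $\hdim^G(N(S,A))\le n$.
\end{lemma}

\begin{proof}
The subcomplexes $N_i:=N(S,A\cap\{f\le t_i\})$ exhaust $N(S,A)$, and
$N_0=\emptyset$. Fix $i\ge1$ and let $Q$ be the $G$-set of points $p_\sigma$ with
$f(p_\sigma)=t_i$. For $p\in Q$ we have $\Delta(S_p)\subseteq N_i$ and
$\Delta(S_p)\cap N_{i-1}=L_p$. By the uniqueness in (a), a simplex $\sigma$ of
$N_i$ which is not in $N_{i-1}$ lies in $\Delta(S_p)$ for exactly one $p\in Q$,
namely $p_\sigma$. So there is a $G$-pushout
\[
\begin{CD}
\coprod_{p\in Q}L_p @>>> N_{i-1}\\
@VVV @VVV\\
\coprod_{p\in Q}\Delta(S_p) @>>> N_i.
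\end{CD}
\]
The orbit of $p$ contributes the pair $G\times_{G_p}(\Delta(S_p),L_p)$, and
$\Delta(S_p)$ is $G_p$-contractible. First attach the pairs for which $L_p$ is
full and non-empty. Here $L_p$ is $G_p$-contractible too, so the inclusion of
$N_{i-1}$ into the result is a $G$-homotopy equivalence. All remaining pairs
satisfy $\hdim^{G_p}(L_p)\le n-1$.

Starting with $Z_0=\emptyset$, gluing therefore produces $G$-$CW$-complexes
$Z_0\subseteq Z_1\subseteq\cdots$ of dimension at most $n$ and $G$-homotopy
equivalences $Z_i\to N_i$, each extending the previous one. Their union
$\bigcup_iZ_i\to N(S,A)$ is a weak equivalence on all fixed point sets, and
hence a $G$-homotopy equivalence.
\end{proof}

\section{Topological and homotopy dimension}\label{sec:dimension}

The inequality $\topdim(X)\le d$ means that every open covering of $X$ has an open
refinement in which no point lies in more than $d+1$ members. It passes to closed
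subspaces. A metric space is \emph{proper} if its closed balls
$\overline{B}_r(x)$ are compact.

From now on $X$ is a proper $\CAT(0)$-space with metric $d_X$ and $\topdim(X)\le d$.
We need the following facts from~\cite[Chapters~II.1 and~II.2]{BH}. Non-empty
convex subsets are contractible. The function $d_X(-,o)^2$ is strictly convex for
each $o\in X$, and $d_X(-,C)$ is convex for each non-empty closed convex set $C$.
For a finite non-empty set $\sigma\subseteq X$ there is a least $r$ such that
$\sigma\subseteq\overline{B}_r(c)$ for some $c$, and this $c$ is unique. One
calls $r$ the \emph{circumradius} and $c$ the \emph{circumcenter} of $\sigma$. An
intersection of subsets of $X$ over an empty index set is understood to be $X$.

The dimension of $X$ enters only through Helly's theorem. In this setting it is
well known (see~\cite[Proposition~5.3]{Kleiner} and~\cite{Ivanov}). We include the
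short proof, essentially as in~\cite{Ivanov}.

\begin{lemma}[Helly]\label{lem:helly}
Let $D_0,\dots,D_m\subseteq X$ be closed convex sets with empty intersection such
that any $m$ of them have a common point. Then $m\le d$.
\end{lemma}

\begin{proof}
By induction over the skeleta of the standard simplex choose a map
$\phi\colon\Delta^m\to X$ which sends the face spanned by $I\subseteq\{0,\dots,m\}$
into the contractible set $\bigcap_{j\notin I}D_j$. It sends the facet
$\{x_j=0\}$ into $D_j$.

Suppose $m>d$. The covering of $X$ by the sets $X\setminus D_j$ has an open
refinement in which no point lies in more than $m$ members. Assign each member to
one set $X\setminus D_j$ containing it and take unions. This gives an open
covering by sets $V_j\subseteq X\setminus D_j$ with
$V_0\cap\dots\cap V_m=\emptyset$. A subordinate partition of unity is a map
$\psi\colon X\to\partial\Delta^m$ sending $D_j$ into $\{x_j=0\}$. Thus
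$\psi\circ\phi\colon\Delta^m\to\partial\Delta^m$ maps each facet into itself, so
its restriction to $\partial\Delta^m$ is linearly homotopic to the identity. This
is impossible, since $\partial\Delta^m$ is not contractible.
\end{proof}

We will apply the next lemma only for $k=0$, where $A=X$ and
condition~\eqref{eq:essential} is void. The sets $A_j$ are there for the
induction. Each sweep leads to smaller nerves $L_p$, which have to be swept in
turn, and adds one set $A_j$. Helly's theorem limits how often this can happen.

\begin{lemma}\label{lem:nerve}
Let $H$ be a group acting isometrically on $X$ with a fixed point $o$. Let
$(C_s)_{s\in S}$ be an $H$-collection of compact convex subsets of $X$ with $S$
finite. Let $k\ge0$, let $A_1,\dots,A_k$ be closed convex $H$-invariant subsets
with intersection $A$, and suppose that
\begin{equation}\label{eq:essential}
C_S\cap\bigcap_{l\neq j}A_l\neq\emptyset\qquad\text{for }j=1,\dots,k.
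\end{equation}
Then $N(S,A)$ is full or satisfies $\hdim^H(N(S,A))\le d-k-1$.
\end{lemma}

\begin{proof}
Suppose that $N(S,A)$ is not full. Choose a minimal non-empty set $\tau$ of its
vertices which is not a simplex. Then $|\tau|\ge2$. The $k+|\tau|$ sets
$A_1,\dots,A_k$ and $C_s$, $s\in\tau$, have empty intersection. The intersection
becomes non-empty if we omit one $A_j$, by~\eqref{eq:essential}, or one $C_s$, by
minimality. Lemma~\ref{lem:helly} gives $k+|\tau|\le d+1$, and hence
\[
n:=d-k-1\ge0.
\]
In particular the lemma holds for $k\ge d$. We proceed by descending induction on $k$.

Since $C_S\cap A=\emptyset$, there are a continuous, strictly convex, $H$-invariant
function $f\colon X\to\IR$ and a number $t_0$ with
\[
f\le t_0\ \text{ on }C_S,\qquad f>t_0\ \text{ on }A.
\]
Indeed, if $C_S=\emptyset$, take $f=d_X(-,o)^2$ and $t_0=-1$. Otherwise the compact
set $C_S$ has distance $\delta>0$ from $A$. Let $t_0$ be the maximum of
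$d_X(-,o)^2$ on $C_S$, and take $f=d_X(-,o)^2+\lambda\cdot d_X(-,C_S)$ with
$\lambda>t_0/\delta$.

For each simplex $\sigma$ of $N(S,A)$ the function $f$ has a unique minimum point
$p_\sigma$ on the compact convex set $C_\sigma\cap A$. List the values
$f(p_\sigma)$ as $t_1<\dots<t_r$. They exceed $t_0$, so condition (a) of
Lemma~\ref{lem:sweep} holds.

To check (b), let $p=p_\sigma$ and $f(p)=t_i$. Put $A_{k+1}:=\{f\le t_{i-1}\}$. The
group $H_p$, the collection $(C_s)_{s\in S_p}$ and the sets $A_1,\dots,A_{k+1}$
again satisfy the hypotheses of the present lemma. Namely,
\eqref{eq:essential} holds for $j\le k$ because
$C_S\subseteq C_{S_p}\cap A_{k+1}$, and for $j=k+1$ because $p\in C_{S_p}\cap A$.
By induction $L_p=N(S_p,A\cap A_{k+1})$ is full or satisfies
$\hdim^{H_p}(L_p)\le d-k-2=n-1$. Lemma~\ref{lem:sweep} now gives
$\hdim^H(N(S,A))\le n$.
\end{proof}

In the following theorem the isotropy groups are allowed to be infinite.

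\begin{theorem}\label{the:orbit}
Let $G$ act isometrically on $X$, and let $S\subseteq X$ be an orbit whose bounded
subsets are finite. Then $\hdim^G(\Delta(S))\le d$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:sweep} with $n=d$ to
\[
W=A=X\times\IR,\qquad C_s=\{(x,t)\mid d_X(x,s)\le t\},\qquad f(x,t)=t,
\]
where $G$ acts trivially on $\IR$. Then $N(S,A)=\Delta(S)$. The unique minimum
point of $f$ on $C_\sigma$ is $p=(c,r)$, where $c$ is the circumcenter and $r$ the
circumradius of $\sigma$. The set $S_p=S\cap\overline{B}_r(c)$ is finite.

Fix $s_0\in S$. A simplex of circumradius at most $R$ has a translate which
contains $s_0$ and hence lies in the finite set $S\cap\overline{B}_{2R}(s_0)$. So only
finitely many circumradii lie below any given bound, and we can list them all as
$0=t_1<t_2<\cdots$. With $t_0=-1$, condition (a) holds.

For $p=(c,t_i)$ the complex $L_p$ is the nerve of the finitely many balls
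$\overline{B}_{t_{i-1}}(s)\subseteq X$, $s\in S_p$, which are empty if $i=1$. The
group $G_p$ fixes $c$. So condition (b) is the case $k=0$ of Lemma~\ref{lem:nerve}.
\end{proof}

\section{The passage from points to axes}\label{sec:axes}

Now let $G$ act on $X$ isometrically and \emph{properly}, which means that each
$x\in X$ has a neighborhood $U$ meeting $gU$ for only finitely many $g\in G$. Then
\begin{equation}\label{eq:proper}
\{g\in G\mid gB\cap B'\neq\emptyset\}\ \text{ is finite for all bounded }B,B'\subseteq X.
\end{equation}
Otherwise, as $X$ is proper, there would be distinct elements $g_n$ such that $g_nx$
converges, and then $g_m^{-1}g_nx\in U$ for all large $m$ and $n$. In particular $G$
is countable.

A \emph{line} is a subset of $X$ isometric to $\IR$. Two lines are \emph{parallel}
if their Hausdorff distance is finite. By the product decomposition
theorem~\cite[Theorem~II.2.14]{BH}, a parallel class $P$ with the Hausdorff metric
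is isometric to a convex subset of $X$. This subset is closed, since a uniform
limit of lines in $P$ is a line in $P$. Hence $P$ is a proper $\CAT(0)$-space with
$\topdim(P)\le d$, on which its stabilizer $G_P$ acts isometrically.

An \emph{axis} of an isometry is an invariant line on which it acts by a non-trivial
translation. An isometry is \emph{semisimple} if and only if it has a fixed point or
an axis, and any two of its axes are parallel~\cite[Theorem~II.6.8]{BH}. If the
action is cocompact, all elements of $G$ are
semisimple~\cite[Proposition~II.6.10]{BH}.

\begin{lemma}\label{lem:axes}
Suppose that all elements of $G$ are semisimple. Then there is a countable
simplicial $G$-complex $F$ with the following properties.
\begin{enumerate}
\item Each component of $F$ is full, and $\hdim^G(F)\le d$.
\item The set $F^H$ is contractible if $H\subseteq G$ is infinite and virtually
cyclic, and it is empty if $H$ is not virtually cyclic.
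\end{enumerate}
\end{lemma}

\begin{proof}
An element $h$ of infinite order has no fixed point, so its axes determine a
parallel class $P(h)$. We have $P(ghg^{-1})=gP(h)$, and $P(h^n)=P(h)$ for $n\neq0$.
Let $\calp$ be the $G$-set of all classes $P(h)$. From each orbit in $\calp$ choose
one class $P(h)$ and in it one axis of $h$. Let $\call$ be the set of all
$G$-translates of the chosen axes. For each $P\in\calp$ the set
$\call_P:=\call\cap P$ is then a single $G_P$-orbit. Put
\[
F:=\coprod_{P\in\calp}\Delta(\call_P).
\]

(1) Let $\ell\in\call$ be an axis of $h$, and write $\ell=\langle h\rangle\cdot I$
for a compact segment $I$. If $g\ell$ meets a given ball $B\subseteq X$, then $g'I$
meets $B$ for some $g'\in g\langle h\rangle$. By~\eqref{eq:proper} this happens for
only finitely many cosets $g\langle h\rangle$. Hence $\langle h\rangle$ has finite
index in the stabilizer $G_\ell$, and only finitely many translates of $\ell$ meet
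$B$. The lines in a bounded subset of a class $P$ all meet one ball, so bounded
subsets of $\call_P$ are finite. Theorem~\ref{the:orbit}, applied to the action of
$G_P$ on $P$, gives $\hdim^{G_P}(\Delta(\call_P))\le d$. Since $F$ is a disjoint
union of spaces $G\times_{G_P}\Delta(\call_P)$, we get $\hdim^G(F)\le d$.

(2) If $H$ fixes a point of $F$, then a subgroup of finite index in $H$ lies in some
$G_\ell$ with $\ell\in\call$, so $H$ is virtually cyclic.

Conversely, let $H$ contain an infinite cyclic normal subgroup $\langle h\rangle$ of
finite index. Then $H$ preserves $P:=P(h)$. An axis of $h$ is a fixed point of $h$ in
$P$, so the $H$-orbits in $P$ are bounded and those in $\call_P$ are finite. Hence
$\Delta(\call_P)^H$ is contractible. If $H$ fixes a point of $\Delta(\call_{P'})$,
then some $h^n$ with $n\ge1$ preserves a line in $P'$. As $h^n$ has no fixed point in
$X$, this line is an axis of $h^n$, and $P'=P(h^n)=P$. Thus $F^H=\Delta(\call_P)^H$.
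\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
(1) Choose $x\in X$ and put $E:=\Delta(Gx)$. By~\eqref{eq:proper} the group $G_x$
and all bounded subsets of $Gx$ are finite. So $E$ is a model for $\eub{G}$, and
$\hdim^G(E)\le d$ by Theorem~\ref{the:orbit}.

(2) Take $F$ from Lemma~\ref{lem:axes}. Since $E$ and $F$ are countable, $E\times F$
is a $G$-$CW$-complex. So is the join $E*F$, which is the double mapping cylinder of
the projections $E\leftarrow E\times F\to F$. We have $(E*F)^H=E^H*F^H$. If $H$ is
virtually cyclic, one of the two factors is contractible, and hence so is their
join. Otherwise both factors are empty. Thus $E*F$ is a model for $\edub{G}$.

The projection $E\times F\to E\times\pi_0(F)$ is a homotopy equivalence on all
$H$-fixed point sets. For infinite $H$ both are empty. For finite $H$ each
$H$-invariant component of $F$ is full, and so has a contractible $H$-fixed point
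set. By the Whitehead theorem
\[
\hdim^G(E\times F)=\hdim^G\bigl(E\times\pi_0(F)\bigr)\le\hdim^G(E)\le d.
\]
Since also $\hdim^G(F)\le d$, inequality~\eqref{eq:gluing} gives $\hdim^G(E*F)\le d+1$.
\end{proof}

\end{document}
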